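\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\bz}{\overline{\zeta}}
\newcommand{\im}{\operatorname{Im}}

\title{Short proofs for $J$-holomorphic discs in real analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Alexandre and Mazzilli on $J$-holomorphic discs in a real analytic hypersurface. The failure of Freeman's theorem in $\rr^6$ follows from one formula for a Laplacian. The two sufficient conditions for the existence of a disc follow from one contraction and the inspection of one leading Taylor term.
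\end{abstract}
\maketitle

\section{Introduction}

Let $J$ be a real analytic almost complex structure near the origin of $\rr^{2n}=\cc^n$, equal at $0$ to the standard structure $J_0$. Let $M=\{\varphi=0\}$ be a hypersurface through $0$, where $\varphi$ is real analytic and $d\varphi\neq0$. Its complex tangent bundle is $T^JM=TM\cap J\,TM$, and its Levi form is given on sections of $T^JM$ by
$$\cll_\varphi(X)=d\varphi(J[X,JX]).$$
We write $\ker\cll$ for the kernel of the associated Hermitian form. A $J$-holomorphic disc is a $C^1$ map $\gamma$, defined on the unit disc $\dd$ with coordinate $\zeta=x+iy$, which satisfies $\partial_y\gamma=J(\gamma)\,\partial_x\gamma$. It is tangent to $M$ at order $k$ if $\varphi\circ\gamma=O(|\zeta|^k)$.

\medskip
Suppose that $\ker\cll$ has constant rank. Each of its vectors is then tangent to a disc lying in $M$ if $J$ is integrable, by Freeman \cite{Fre}, or if $M$ is Levi flat, by Kruzhilin and Sukhov \cite{KS}. Alexandre and Mazzilli \cite{AM} discovered that this fails in general, and gave two conditions under which a disc does exist. Our purpose is to simplify the proofs of these three results, which are Theorems 1.1, 1.4 and 1.6 of \cite{AM} in the numbering of the arXiv version. The first one is the counter-example.

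\begin{theorem}\label{counter}
There are a real analytic almost complex structure $J$ on $\rr^6$, a real analytic pseudoconvex hypersurface $M$ for which $\ker\cll$ is a complex line subbundle of $T^JM$, and a vector $v\in\ker\cll_0$, such that no $J$-holomorphic disc with $\gamma(0)=0$ and $\partial_x\gamma(0)=v$ is tangent to $M$ at order $5$ or more.
\end{theorem}

The two positive results produce a disc whose derivatives in $x$ are all prescribed by a real analytic vector field $X$:
\begin{equation}\label{jet}
\gamma(0)=p,\qquad \frac{\partial^k\gamma}{\partial x^k}(0)=\bigl((\nabla_X)^{k-1}X\bigr)(p)\quad\text{for all }k\geq1.
\end{equation}
Here $\nabla$ is the flat connection. Any other connection may be used, if the derivatives on the left are taken covariantly.

\begin{notation}
The complex Lie algebra $\LL(X)$ generated by $X$ is the smallest vector space of vector fields which contains $X$ and is stable under $J$ and under Lie brackets.
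\end{notation}

\begin{theorem}\label{lie}
Let $X$ be a real analytic section of $T^JM$ near $0$ with $\LL(X)\subset T^JM$. For every $p\in M$ near $0$, there is a germ of $J$-holomorphic disc which lies in $M$ and satisfies \eqref{jet}.
\end{theorem}

The second condition uses a notion due to Barraud and Mazzilli \cite{BM}.

\begin{definition}
The brackets of length $l\geq2$ of a vector field $Y$ are the fields $[Y_1,[\ldots,[Y_{l-1},Y_l]\ldots]]$ with $Y_j\in\{Y,JY\}$. The field $Y$ commutes at order $k\geq1$ at a point if its brackets of length $l$ vanish there for $2\leq l\leq k$.
\end{definition}

\begin{theorem}\label{bundle}
Let $\LL$ be a smooth complex subbundle of $T^JM$. Assume that, for every $k\geq1$ and every section $Y$ of $\LL$ which commutes at order $k$ at $0$, the values at $0$ of the brackets of length $k+1$ of $Y$ lie in $\LL_0$. Then, for every real analytic section $X$ of $\LL$, there is a germ of $J$-holomorphic disc which lies in $M$ and satisfies \eqref{jet} with $p=0$.
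\end{theorem}

The only earlier proofs we know are those of \cite{AM}. All three depend on the characterization of the order of contact by Lie brackets proved in \cite{BM}. The disc is obtained there by inverting two nonlinear maps on weighted Banach spaces, together with a combinatorial estimate of the vectors in \eqref{jet}. It is shown to lie in $M$ by constructing, separately for Theorems \ref{lie} and \ref{bundle}, an infinite sequence of vector fields which commute at higher and higher order. Bonneau and Mazzilli \cite{BoM1} later obtained other existence criteria from the theory of exterior differential systems.

\medskip
We need none of these steps. For Theorem \ref{counter} we choose an example in which $\Delta(\varphi\circ\gamma)$ is an explicit square for every disc $\gamma$. For Theorem \ref{bundle} we use the fact that \eqref{jet} holds as soon as the restriction of $\gamma$ to the real axis is an integral curve of $X$. One contraction extends this curve to a disc. We then take the component of $\partial_x\gamma$ transverse to $\LL$. The hypothesis forces its leading Taylor term to be holomorphic. As this term vanishes on the real axis, it is zero. Theorem \ref{lie} turns out to be a special case of Theorem \ref{bundle}. Apart from calculus, we use only the contraction principle, the analyticity of solutions of analytic ordinary differential equations, and the regularity of the scalar $\overline\partial$-equation.

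Several ingredients are borrowed. The example belongs to the family of structures attached to a one-form by Bonneau and Mazzilli in \cite[Section 2]{BoM2}, where they serve a different purpose; our contribution is the choice of the form. The relation between the Levi form and the Laplacian along a disc is standard, see \cite{IR}. The extension of an analytic arc to a germ of disc is a case of the Cauchy--Kovalevskaya theorem. We prove it directly, using termwise primitives in $\bz$ and a space of power series as in \cite{IS} and \cite{AM}. Comparing brackets with derivatives along a disc is an idea of \cite{BM}. Finally, the plan of solving a Cauchy problem first and checking the remaining equations afterwards is familiar from the Cartan--K\"ahler theorem.

\medskip
Section \ref{sec2} contains the proof of Theorem \ref{counter}. Section \ref{sec3} constructs discs with given values on the real axis. Section \ref{sec4} contains the proofs of Theorems \ref{lie} and \ref{bundle}, and an application.

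\section{A counter-example to Freeman's theorem in the almost complex case}\label{sec2}

In this section $M$ is a hyperplane, and $J$ is built from a polynomial one-form on $\cc^2$.

\begin{proof}[Proof of Theorem \ref{counter}]
On $\rr^6=\cc^2\times\rr^2$, with coordinates $(z,w,t,s)$, put
$$\sigma=(\overline w+2|z|^2)\,dw+\tfrac12 z\overline z^{\,2}\,dz,\qquad \theta=dt-\im\sigma,\qquad \varphi=s.$$
The forms $dz$, $dw$ and $\theta+i\,ds$ identify each tangent space with $\cc^3$. Let $J$ be the structure which makes them complex linear. It is real analytic, $J(0)=J_0$, and $ds\circ J=\theta$. We have
$$d\sigma=d\overline w\wedge dw+2z\,d\overline z\wedge dw+|z|^2\,d\overline z\wedge dz+2\overline z\,dz\wedge dw.$$
Hence, for any tangent vector $V$, with $a=dz(V)$ and $b=dw(V)$,
\begin{equation}\label{square}
-d\theta(V,JV)=\im\Bigl(2i\bigl(|b|^2+2z\overline a b+|z|^2|a|^2\bigr)\Bigr)=2\,|b+\overline z a|^2.
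\end{equation}
On $M=\{s=0\}$, the bundle $T^JM$ is defined by $ds=\theta=0$ and has $(a,b)$ as fibre coordinates. Its sections satisfy $\cll_\varphi(V)=\theta([V,JV])=-d\theta(V,JV)$. By \eqref{square}, $M$ is pseudoconvex and $\ker\cll$ is the complex line bundle $\{b=-\overline za\}$. Let $v\in\ker\cll_0$ be given by $(a,b)=(1,0)$.

Now let $\gamma=(z,w,t,s)$ be a $J$-holomorphic disc. The functions $z$ and $w$ are holomorphic. The form $\overline\partial(t+is)$ is the $(0,1)$-part of the smooth form $(z,w)^*\im\sigma$, so $\gamma$ is smooth. From $\theta=ds\circ J$ we get $\gamma^*\theta=s_y\,dx-s_x\,dy$. Taking the exterior derivative and using \eqref{square} with $V=\partial_x\gamma$, we obtain
\begin{equation}\label{laplace}
\Delta s=2|g|^2,\qquad\text{where } g=w'+\overline z z'.
\end{equation}
If $s=O(|\zeta|^5)$, then $|g|^2=O(|\zeta|^3)$, and so $dg(0)=0$. But $\partial g/\partial\bz=|z'|^2$. Thus $z'(0)=0$, and $\partial_x\gamma(0)\neq v$.
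\end{proof}

\begin{remark}
This hypersurface contains no nonconstant disc at all. Indeed, if $s\equiv0$, then \eqref{laplace} gives $g\equiv0$. Hence $z'\equiv0$ and $w'\equiv0$, and $t$ is constant because $\gamma^*\theta=0$.
\end{remark}

\section{$J$-holomorphic discs with prescribed values on the real axis}\label{sec3}

The following statement contains \cite[Theorem 3.1]{AM}, where the sum carries an extra weight $k+1$.

\begin{theorem}\label{cauchy}
There is $r>0$ with the following property. For every series $h=\sum_{k\geq0}h_k\zeta^k$ with $h_k\in\cc^n$ and $\sum_k|h_k|\leq r$, there is a real analytic $J$-holomorphic disc $\gamma:\dd\to\cc^n$ equal to $h$ on $(-1,1)$.
\end{theorem}

We first put the equation of a disc in its usual complex form (see \cite{IS}). It reads $(J_0+J(\gamma))\,\partial_{\bz}\gamma=(J_0-J(\gamma))\,\partial_\zeta\gamma$. The operator $(J_0+J)^{-1}(J_0-J)$ is defined near $0$, and it is antilinear because $(J_0\pm J)J_0=\pm J(J_0\pm J)$. So, for discs near the origin, the equation is
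\begin{equation}\label{CR}
\partial_{\bz}\gamma=A(\gamma)\,\partial_{\bz}\overline\gamma,
\end{equation}
where $A$ is a real analytic complex matrix function with $A(0)=0$.

\begin{proof}[Proof of Theorem \ref{cauchy}]
Let $\cw$ be the Banach algebra of series $f=\sum f_{kl}\zeta^k\bz^l$ with $\|f\|=\sum|f_{kl}|<\infty$. Conjugation is an isometry of $\cw$. Its elements are real analytic on $\dd$, and convergence in $\cw$ implies locally uniform convergence of all derivatives. Set
$$B\bigl(\zeta^a\bz^b,\zeta^c\bz^d\bigr)=\frac{d}{b+d}\,\zeta^{a+c}\bigl(\bz^{b+d}-\zeta^{b+d}\bigr),$$
with the value $0$ when $d=0$. The right side has norm at most $2$. Therefore $B$ extends to a bilinear map $\cw\times\cw\to\cw$ such that
\begin{equation}\label{B}
\|B(f,g)\|\leq2\|f\|\,\|g\|,\qquad \partial_{\bz}B(f,g)=f\,\partial_{\bz}g,\qquad B(f,g)=0\text{ on }(-1,1).
\end{equation}
We measure vectors and matrices by the sum of the norms of their entries. Then \eqref{B} also holds for a matrix $f$ and a vector $g$.

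On the ball $\|u\|\leq\rho$ of $\cw^n$, a monomial of degree $k$ in the entries of $u$ and $\overline u$ is $k\rho^{k-1}$-Lipschitz. Summing the Taylor series of $A$, we find $C>0$ such that, on all small enough balls, $u\mapsto A(u)$ is $C$-Lipschitz; in particular $\|A(u)\|\leq C\|u\|$. By \eqref{B}, the map $K(u)=B(A(u),\overline u)$ is then $4C\rho$-Lipschitz on the ball of radius $\rho$, and $K(0)=0$.

Fix a small $\rho$ with $4C\rho\leq1/2$, and let $r=\rho/2$. If $\|h\|\leq r$, the map $u\mapsto h+K(u)$ is a contraction of this closed ball into itself. By \eqref{B}, its fixed point satisfies \eqref{CR} and equals $h$ on $(-1,1)$.
\end{proof}

\begin{corollary}\label{flow}
Let $X$ be a real analytic vector field on $M$, and let $c$ be its integral curve with $c(0)=p$. There is a real analytic germ of $J$-holomorphic disc $\gamma$ such that $\gamma(x)=c(x)$ for small real $x$. This germ satisfies \eqref{jet}.
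\end{corollary}

\begin{proof}
After an affine change of coordinates, $p=0$ and $J(0)=J_0$. The curve $c$ is real analytic, so Theorem \ref{cauchy} applies to $h(\zeta)=c(\varepsilon\zeta)$ for small $\varepsilon>0$. Replacing $\zeta$ by $\zeta/\varepsilon$ in the resulting disc gives $\gamma$. The derivative along $c$ of any vector field $Z$ is $(\nabla_XZ)\circ c$. Differentiating $c'=X\circ c$ repeatedly therefore gives \eqref{jet}.
\end{proof}

\section{$J$-holomorphic discs contained in the hypersurface}\label{sec4}

It remains to see that the disc of Corollary \ref{flow} lies in $M$. We shall straighten it and show that it is tangent to $\LL$ at infinite order.

Take coordinates $(x,y,u)\in\rr^2\times\rr^{2n-2}$, let $S=\{u=0\}$, and regard vector fields as maps with values in $\rr^{2n}$. The symbol $O_k$ stands for a smooth vector field whose \emph{restriction to $S$} is $O(|\zeta|^k)$, where $\zeta=x+iy$. We have two rules, for $k\geq1$:
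\begin{equation}\label{rules}
[\partial_x,O_k]=O_{k-1}\ \text{ and }\ [\partial_y,O_k]=O_{k-1};\qquad\quad [O_k,O_k]=O_k.
\end{equation}
The first holds because $\partial_x$ and $\partial_y$ are tangent to $S$. The second follows from $[V,W]=DW\cdot V-DV\cdot W$, since $DV$ and $DW$ are locally bounded.

\begin{lemma}\label{brackets}
Let $m\geq1$. Suppose that
$$Y=\partial_x+O_m,\qquad JY=\partial_y+O_m,\qquad [Y,JY]=Q+O_m,$$
where $Q(x,y)$ is a homogeneous polynomial of degree $m-1$. Then $Y$ commutes at order $m$ at $0$, and each partial derivative of order $m-1$ of $Q$ is the value at $0$ of a bracket of length $m+1$ of $Y$.
\end{lemma}

\begin{proof}
Let $W=R+O_{d+1}$, where $R(x,y)$ is homogeneous of degree $d$ and $1\leq d\leq m$. Then $W=O_d$, so \eqref{rules} gives $[Y,W]=\partial_xR+O_d$ and $[JY,W]=\partial_yR+O_d$. Starting from $W=[Y,JY]$, we get for $0\leq l\leq m-1$
$$[Y_1,[\ldots,[Y_l,[Y,JY]]\ldots]]=\partial_1\cdots\partial_lQ+O_{m-l},$$
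where $\partial_j=\partial_x$ if $Y_j=Y$ and $\partial_j=\partial_y$ if $Y_j=JY$. Up to sign, every nonzero bracket of length $l+2$ is of this form. Evaluating at $0$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
If $X(0)=0$, the constant disc works. Otherwise, the disc $\gamma$ of Corollary \ref{flow} is an embedding near $0$, and we choose the coordinates so that $\gamma(x+iy)=(x,y,0)$. Then $J\partial_x=\partial_y$ on $S$. The $x$-axis lies in $M$, and $\partial_x=X$ along it.

Extend a complex frame of $\LL$ to a neighborhood of $0$ in $\rr^{2n}$, and complete it to a complex frame of $T\rr^{2n}$. This extends $\LL$ and gives a $J$-invariant splitting $T\rr^{2n}=\LL\oplus N$. Write
$$\partial_x=Y+E\quad\text{with } Y\in\LL,\ E\in N,\qquad\text{and}\qquad \partial_y=JY+F.$$
Then $F=JE$ on $S$, and $E=0$ on the $x$-axis.

We claim that $E=O_k$ for all $k$. If not, $E=P+O_{m+1}$, where $P(x,y)$ is a nonzero homogeneous polynomial of degree $m\geq1$. Since
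$$P(x,y)=\lim_{\varepsilon\to0}\varepsilon^{-m}E(\varepsilon x,\varepsilon y,0),$$
$P$ takes its values in $N_0$ and $P(x,0)=0$. Moreover $F=J(0)P+O_{m+1}$, so by \eqref{rules}
$$[Y,JY]=\partial_yE-\partial_xF+[E,F]=Q+O_m,\qquad Q=\partial_yP-J(0)\,\partial_xP.$$
The fields $Y$ and $JY$ are tangent to $M$, so their brackets on $M$ are those of their restrictions. Lemma \ref{brackets} and the hypothesis on $\LL$ show that the derivatives of order $m-1$ of $Q$ lie in $\LL_0$. They also lie in $N_0$, so they vanish, and $Q=0$. Thus $P$ is holomorphic with respect to $J(0)$. As it vanishes on the real axis, $P=0$. This contradiction proves the claim.

Finally, let $f=\varphi\circ\gamma$. The functions $d\varphi(Y)$ and $d\varphi(JY)$ vanish on $M$, so they are $O(|\varphi|)$. By the claim, $E$ and $F$ are $O_k$ for all $k$, and therefore
$$|\partial_xf|+|\partial_yf|\leq C|f|+O(|\zeta|^k)\qquad\text{for all }k.$$
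If $f$ vanished at $0$ at a finite order $d\geq1$, its gradient would vanish at order exactly $d-1$, which this inequality excludes. Since $f$ is real analytic and $f(0)=0$, we conclude that $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
As before, we may assume that $X(p)\neq0$. Choose fields $Z_1=X,Z_2,\ldots,Z_q$ in $\LL(X)$ whose values at $p$ form a complex basis of $\{Z(p):Z\in\LL(X)\}$. Near $p$ they span a complex subbundle $\LL$ of $T^JM$, of which $X$ is a section.

The combinations of elements of $\LL(X)$ with smooth real coefficients form a space which is stable under $J$ and under brackets. This space contains the sections of $\LL$, and all its elements have their value at $p$ in $\LL_p$. Hence every bracket of every section of $\LL$ has its value at $p$ in $\LL_p$. Theorem \ref{bundle}, with $p$ as origin, gives the disc.
\end{proof}

The applications in \cite[Section 4]{AM} are deduced from these two theorems. For instance, the argument given there for Levi flat hypersurfaces takes the following form. The case $\LL=T^JM$ is the real analytic case of the theorem of Kruzhilin and Sukhov.

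\begin{corollary}
Let $\LL$ be a complex subbundle of $T^JM$ such that $[Y,JY]$ is a section of $\LL$ whenever $Y$ is. Then the conclusion of Theorem \ref{bundle} holds.
\end{corollary}

\begin{proof}
Let $Y$ be a section of $\LL$ which commutes at order $k$ at $0$, and let $\lambda$ be a one-form on $M$ which annihilates $\LL$. Differentiate the identity $\lambda([Y,JY])=0$ along $Y_{k-1},\ldots,Y_1\in\{Y,JY\}$, using the Leibniz rule for Lie derivatives. One term is $\lambda([Y_1,[\ldots,[Y_{k-1},[Y,JY]]\ldots]])$. All the others contain a bracket of length at most $k$, and vanish at $0$. So the first term vanishes at $0$ too. As $\lambda$ is arbitrary, $\LL$ satisfies the hypothesis of Theorem \ref{bundle}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AM} W. Alexandre, E. Mazzilli: {\it $J$-holomorphic discs and real analytic hypersurfaces,} Ann. Inst. Fourier 64, no. 5, 2223--2250 (2014); arXiv:1211.3620.
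\bibitem{BM} J.-F. Barraud, E. Mazzilli: {\it Regular type of real hyper-surfaces in (almost) complex manifolds,} Math. Z. 248, 757--772 (2004).
\bibitem{BoM1} P. Bonneau, E. Mazzilli: {\it Almost holomorphic curves in real analytic hypersurfaces,} Complex Anal. Synerg. 12, article 22 (2026); arXiv:2311.01298.
\bibitem{BoM2} P. Bonneau, E. Mazzilli: {\it Nonclosedness of the pseudoholomorphic disc locus in real dimension eight,} arXiv:2612.32423 (2026).
\bibitem{Fre} M. Freeman: {\it Local complex foliation of real submanifolds,} Math. Ann. 209, 1--30 (1974).
\bibitem{IR} S. Ivashkovich, J.-P. Rosay: {\it Schwarz-type lemmas for solutions of $\overline\partial$-inequalities and complete hyperbolicity of almost complex manifolds,} Ann. Inst. Fourier 54, no. 7, 2387--2435 (2004).
\bibitem{IS} S. Ivashkovich, A. Sukhov: {\it Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves,} Ann. Inst. Fourier 60, no. 4, 1489--1513 (2010).
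\bibitem{KS} N. Kruzhilin, A. Sukhov: {\it Pseudoholomorphic discs attached to CR-submanifolds of almost complex spaces,} Bull. Sci. Math. 129, no. 5, 398--414 (2005).
\end{thebibliography}
\end{document}
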